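\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf Twisted spherical means in annular regions:\\
a short proof of the Rawat--Srivastava theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Rawat and Srivastava determined the continuous functions on an annulus in
$\C^n$ whose twisted means vanish on every sphere enclosing the inner ball.
We derive both directions of their theorem from one identity. If a sphere
with centre $z$ and radius $s$ is labelled by $z$ and $t=s^2-|z|^2$, then
the Taylor coefficients of the mean at $z=0$ are obtained by applying
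constant coefficient operators in $t$ to the moments of the function. The
proof does not use the Euclidean theorem of Epstein and Kleiner. It also
solves the corresponding problem on the Heisenberg group.
\end{abstract}

\section{Introduction and the main results}

Write $\mu_s$ for the rotation invariant probability measure on the sphere
$|w|=s$ in $\C^n$, $n\geq1$, and put $z\cdot\bar w=\sum z_j\bar w_j$. The
twisted spherical mean of a continuous function $f$ over the sphere with
centre $z$ and radius $s$ is
\begin{equation}\label{mean}
f\times\mu_s(z)=\int f(z-w)\,e^{\frac i2\im(z\cdot\bar w)}\,d\mu_s(w).
\end{equation}
It comes from the spherical mean on the Heisenberg group $\C^n\times\R$,
\begin{equation}\label{hmean}
F*\mu_s(z,\tau)=\int F\bigl(z-w,\tau-\tfrac12\im(z\cdot\bar w)\bigr)\,d\mu_s(w),
\end{equation}
on taking $F(z,\tau)=e^{-i\tau}f(z)$.

Fix $0\leq r<R\leq\infty$ and let $\Ann(r,R)=\{w:r<|w|<R\}$. Call $(z,s)$
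\emph{admissible} if
\[
r+|z|<s<R-|z|,
\]
that is, if the sphere lies in the annulus and encloses $\{|w|\leq r\}$.
The space $Z(\Ann(r,R))$ consists of the continuous functions $f$ on the
annulus with $f\times\mu_s(z)=0$ for every admissible pair.

For ordinary spherical means the analogous space was described by Globevnik
\cite{G} in the plane and by Epstein and Kleiner \cite{EK} in higher
dimensions. Nguyen \cite{N} gave a shorter proof, using the Darboux
equation, an intertwining operator and an energy estimate. See \cite{VV}
for two-point homogeneous spaces. The twisted problem was solved by Rawat
and Srivastava \cite{RS}, and their method was adapted to M\'etivier groups
in \cite{DGS}.

Their theorem is stated in terms of bigraded spherical harmonics. For
integers $p,q\geq0$, let $P_{p,q}$ be the span of the monomials
$w^\alpha\bar w^\beta$ with $|\alpha|=p$ and $|\beta|=q$, and let $H_{p,q}$
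be its subspace of harmonic polynomials. Choose a basis $\{P_j^{p,q}\}_j$
of $H_{p,q}$ which is orthonormal in $L^2(\mu_1)$. We use two textbook
facts; see \cite[Chapter 12]{R} and \cite[Chapter 5]{ABR}.
\begin{itemize}
\item[(H1)] Taken together, the $P_j^{p,q}$ form an orthonormal basis of
$L^2(\mu_1)$.
\item[(H2)] A homogeneous harmonic polynomial is orthogonal in $L^2(\mu_1)$
to all polynomials of lower degree.
\end{itemize}
The spherical harmonic coefficients $\tilde a_j^{p,q}$ of $f$ are defined by
\begin{equation}\label{series}
f(w)=\sum_{p,q,j}\tilde a_j^{p,q}(|w|)\,P_j^{p,q}(w)
\qquad\text{in }L^2(\mu_\rho),\quad r<\rho<R.
\end{equation}

\begin{theorem}[Rawat--Srivastava]\label{main}
A continuous function $f$ on $\Ann(r,R)$ belongs to $Z(\Ann(r,R))$ if and
only if, for all $p,q,j$, there are constants $c_k,d_k\in\C$ such that
\begin{equation}\label{form}
\tilde a_j^{p,q}(\rho)=\sum_{k=1}^{p}c_k\,e^{\rho^2/4}\rho^{-2(n+p+q-k)}
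+\sum_{k=1}^{q}d_k\,e^{-\rho^2/4}\rho^{-2(n+p+q-k)}
\end{equation}
for $r<\rho<R$. Empty sums are zero.
\end{theorem}

In \cite{RS}, necessity is proved by projecting with matrix coefficients of
$U(n)$, smoothing, and lowering the bidegree inductively with the
Heisenberg vector fields. This leads to a differential equation with
variable coefficients. Sufficiency is a separate reduction to the theorem
of \cite{EK}. We replace both arguments by the identity \eqref{key} below,
which follows from the chain rule. Necessity is then immediate. Sufficiency
follows because a real analytic function is determined by its Taylor series.

Some of the ideas have precedents. Differentiating in the centre to produce
moments is the device behind Helgason's support theorem
\cite[Chapter I]{H}. Nguyen \cite{N} also reduces the Euclidean problem to
conditions at the centre $0$, by a domain of dependence argument. The first
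order factors of the operator $L_{p,q}$ below appear in \cite{S}, where
they act on Laguerre functions. The simplification here comes from keeping
$s^2-|z|^2$ fixed, instead of $s$, while the centre moves.

For completeness we also deduce the two support theorems of \cite{RS},
which refine results of Narayanan and Thangavelu \cite{NT}. In the second,
$\mu_s\times f$ is defined by \eqref{mean} with the opposite sign in the
exponent.

\begin{theorem}\label{supp1}
Suppose that $f\in C(\C^n)$ and that $|z|^ke^{|z|^2/4}f(z)$ is bounded for
every $k\geq0$. Then $f$ vanishes on $\{|z|>r\}$ if and only if
$f\times\mu_s(z)=0$ whenever $s>r+|z|$.
\end{theorem}

\begin{theorem}\label{supp2}
A function $f\in C(\C)$ vanishes on $\{|z|>r\}$ if and only if
$f\times\mu_s(z)=\mu_s\times f(z)=0$ whenever $s>r+|z|$.
\end{theorem}

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. In Section
4 we also treat the means \eqref{hmean} of an arbitrary continuous $F$, a
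problem left open in \cite{RS}.

\section{Preliminaries}

Put $t=s^2-|z|^2$. The sphere $|w-z|=s$ then has the equation
\[
|w|^2-z\cdot\bar w-\bar z\cdot w=t,
\]
which is affine in $z$ and $\bar z$. The pair $(z,s)$ is admissible exactly
when $t$ lies in
\[
I_z=(r^2+2r|z|,\ R^2-2R|z|).
\]
This interval may be empty, and its right endpoint is $\infty$ if
$R=\infty$. Write $I=I_0=(r^2,R^2)$. For $f$ continuous on the annulus and
$Q$ a polynomial, define the rescaled mean and the moment
\begin{align*}
Mf(z,t)&=s^{2n-2}\,f\times\mu_s(z), && s=\sqrt{t+|z|^2},\quad t\in I_z,\\
m_Qf(t)&=t^{n-1}\int f\,\overline Q\,d\mu_{\sqrt t}, && t\in I.
\end{align*}
With $D=d/dt$, let
\[
L_{p,q}=\bigl(D-\tfrac14\bigr)^p\bigl(D+\tfrac14\bigr)^q .
\]
The solutions of $L_{p,q}b=0$ on $I$, whether classical or distributional
\cite[\S3.1]{Ho}, form the space
\[
E_{p,q}=\operatorname{span}\bigl(\{t^{k-1}e^{t/4}:1\leq k\leq p\}\cup
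\{t^{k-1}e^{-t/4}:1\leq k\leq q\}\bigr).
\]
Thus \eqref{form} says precisely that
\begin{equation}\label{form2}
t^{n+p+q-1}\,\tilde a_j^{p,q}(\sqrt t)\in E_{p,q}.
\end{equation}
Finally, for $Q=\sum c_{\alpha\beta}w^\alpha\bar w^\beta$ put
$\partial_Q=\sum\overline{c_{\alpha\beta}}\,
\partial_z^\alpha\partial_{\bar z}^\beta$. The following lemma says that
$\partial_QMf(0,\cdot)=L_{p,q}m_Qf$ in the sense of distributions.

\begin{lemma}\label{lem}
Let $f$ be continuous on $\Ann(r,R)$ and let $\varphi\in C_c^\infty(I)$.
Then $\int Mf(z,t)\varphi(t)\,dt$ is defined and smooth for $z$ near $0$,
and for every $Q\in P_{p,q}$,
\begin{equation}\label{key}
\partial_Q\int Mf(z,t)\,\varphi(t)\,dt\,\Big|_{z=0}
=\langle L_{p,q}\,m_Qf,\ \varphi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Normalize Lebesgue measure on $\C^n$ so that
$\int g\,dw=\int_0^\infty u^{n-1}\int g\,d\mu_{\sqrt u}\,du$, and set
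\[
K_\varphi(z,w)=\varphi\bigl(|w|^2-z\cdot\bar w-\bar z\cdot w\bigr)\,
e^{(\bar z\cdot w-z\cdot\bar w)/4}.
\]
The exponent equals $\frac i2\im\bigl(z\cdot\overline{(z-w)}\bigr)$. For any
$z$ with $\operatorname{supp}\varphi\subset I_z$, the function
$K_\varphi(z,\cdot)$ has compact support in the annulus, and polar
coordinates about $z$ give
\begin{equation}\label{polar}
\int Mf(z,t)\,\varphi(t)\,dt=\int f(w)\,K_\varphi(z,w)\,dw .
\end{equation}
This applies to all small $z$, and the supports then stay in one compact
subset of the annulus. So we may differentiate under the integral on the
right. By the chain rule,
\[
\partial_{z_j}K_\varphi=\bar w_j\,K_{(-D-\frac14)\varphi},\qquad
\partial_{\bar z_j}K_\varphi=w_j\,K_{(-D+\frac14)\varphi}.
\]
Hence $\partial_QK_\varphi(0,w)=\overline{Q(w)}\,\psi(|w|^2)$, where
$\psi=(-D-\frac14)^p(-D+\frac14)^q\varphi$. The left side of \eqref{key} is
therefore $\int m_Qf(t)\,\psi(t)\,dt$, which is the definition of the right
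side.
\end{proof}

\section{The proofs}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
If $Mf=0$, then \eqref{key} gives $m_Qf\in E_{p,q}$ for all $Q\in P_{p,q}$.
For $Q=P_j^{p,q}$ we have $m_Qf(t)=t^{n+p+q-1}\tilde a_j^{p,q}(\sqrt t)$ by
\eqref{series}. This proves \eqref{form2}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Assume \eqref{form2}. Each term of \eqref{series} then has the form
\[
h(w)=|w|^{-2(n+p+q-1)}\,b(|w|^2)\,P(w),\qquad b\in E_{p,q},\quad P\in H_{p,q}.
\]
We first show that $Mh=0$. For any monomial $Q=w^\alpha\bar w^\beta$,
homogeneity gives
\[
m_Qh(t)=\gamma\,t^{l}\,b(t),\qquad
\gamma=\int P\,\overline Q\,d\mu_1,\qquad 2l=|\alpha|+|\beta|-p-q.
\]
If $\gamma\neq0$, then $l\geq0$ by (H2), and $|\alpha|-p=|\beta|-q=l$
because $\mu_1$ is invariant under $w\mapsto e^{i\theta}w$. From the
definition of $E_{p,q}$,
\begin{equation}\label{shift}
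t^{l}E_{p,q}\subset E_{p+l,\,q+l},\qquad l=0,1,2,\dots.
\end{equation}
So in all cases $L_{|\alpha|,|\beta|}\,m_Qh=0$.

Now
\[
Mh(z,t)=s^{2n-2}\int h(z-s\omega)\,e^{\frac i2s\im(z\cdot\bar\omega)}\,
d\mu_1(\omega),\qquad s=\sqrt{t+|z|^2},
\]
is real analytic on the open set $\{(z,t):t\in I_z\}$, since the integrand
is real analytic in $(z,t,\omega)$ and $\omega$ ranges over a compact set.
By \eqref{key},
\[
\partial_z^\alpha\partial_{\bar z}^\beta Mh(0,t)=0
\qquad\text{for all }\alpha,\beta\text{ and all }t\in I.
\]
For fixed $t\in I$, the set $\{z:t\in I_z\}$ is an open ball about $0$ or
all of $\C^n$. In particular it is connected, and so $Mh=0$.

It remains to sum the terms. Let $f_N$ be the part of \eqref{series} with
$p+q\leq N$, so that $Mf_N=0$. By (H1), $\int|f-f_N|^2d\mu_\rho$ tends to
$0$ and is at most $\int|f|^2d\mu_\rho$. By dominated convergence,
$f_N\to f$ in $L^2$ on compact subsets of the annulus. Passing to the limit
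in \eqref{polar}, we get $\int Mf(z,t)\varphi(t)\,dt=0$ for every $z$ and
every $\varphi\in C_c^\infty(I_z)$. Since $Mf$ is continuous, $Mf=0$.
\end{proof}

\section{Proofs of the support theorems and concluding remarks}

A sphere with $s>r+|z|$ lies in $\{|w|>r\}$, which gives the ``only if''
part of both support theorems. For the converses we take $R=\infty$ and
argue as in \cite{RS}.

\begin{proof}[Proof of Theorem \ref{supp1}]
For $Q\in H_{p,q}$ we have $m_Qf\in E_{p,q}$. Thus
$e^{t/4}m_Qf(t)=u(t)e^{t/2}+v(t)$ with polynomials $u$ and $v$. By the decay
hypothesis this tends to $0$ as $t\to\infty$, so $u=v=0$. By (H1), $f$
vanishes on $\{|w|>r\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{supp2}]
Since $\overline{\mu_s\times f}=\bar f\times\mu_s$, both $f$ and $\bar f$
lie in $Z(\Ann(r,\infty))$. For $Q=w^p$ or $Q=\bar w^p$, $p\geq0$, it
follows that
\[
m_Qf=\overline{m_{\overline Q}\bar f}\in E_{p,0}\cap E_{0,p}=\{0\}.
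\]
So all Fourier coefficients of $f$ vanish on each circle $|w|=\rho>r$.
\end{proof}

We close with two extensions of the argument. First, if the exponent in
\eqref{mean} is multiplied by $\lambda\in\R$, Sections 2 and 3 apply with
$L_{p,q}=(D-\frac\lambda4)^p(D+\frac\lambda4)^q$ and with its kernel as
$E_{p,q}$. For $\lambda=0$ this kernel consists of the polynomials of
degree less than $p+q$, and we recover the theorem of \cite{EK} in
$\R^{2n}$.

Second, on the Heisenberg group the two factors of $L_{p,q}$ become the
Cauchy--Riemann operators. This answers the question at the end of
\cite{RS}, with no growth condition in the central variable.

\begin{theorem}
Let $F$ be continuous on $\Ann(r,R)\times\R$, and let
$\tilde a_j^{p,q}(\rho,\tau)$ be the spherical harmonic coefficients of
$F(\cdot,\tau)$. Then $F*\mu_s(z,\tau)=0$ for all admissible $(z,s)$ and all
$\tau\in\R$ if and only if, for all $p,q,j$,
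\[
\tilde a_j^{p,q}(\rho,\tau)
=\sum_{k=1}^p\frac{\overline{c_k(\rho^2+4i\tau)}}{\rho^{2(n+p+q-k)}}
+\sum_{k=1}^q\frac{d_k(\rho^2+4i\tau)}{\rho^{2(n+p+q-k)}}
\]
with functions $c_k,d_k$ holomorphic on
$\Sigma=\{\zeta\in\C:r^2<\operatorname{Re}\zeta<R^2\}$.
\end{theorem}

\begin{proof}
Put $MF(z,t,\tau)=s^{2n-2}F*\mu_s(z,\tau)$, let $m_QF(t,\tau)$ be the moment
of $F(\cdot,\tau)$, and write $\zeta=t+4i\tau$. For
$\varphi\in C_c^\infty(I_z\times\R)$, polar coordinates and a translation in
$\tau$ give $\iint MF\,\varphi\,dt\,d\tau=\iint F\,K_\varphi\,dw\,d\tau$,
where now
\[
K_\varphi=\varphi\Bigl(|w|^2-z\cdot\bar w-\bar z\cdot w,\
\tau+\tfrac i4(z\cdot\bar w-\bar z\cdot w)\Bigr).
\]
Since $2\partial_\zeta=\partial_t-\frac i4\partial_\tau$, the chain rule gives
\[
\partial_{z_j}K_\varphi=\bar w_jK_{-2\partial_\zeta\varphi},\qquad
\partial_{\bar z_j}K_\varphi=w_jK_{-2\partial_{\bar\zeta}\varphi}.
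\]
Thus \eqref{key} holds for test functions on $I\times\R$, with
$L_{p,q}=2^{p+q}\partial_\zeta^p\partial_{\bar\zeta}^q$.

We claim that the distributional kernel of this operator on $\Sigma$ is
\[
E_{p,q}=\Bigl\{\sum_{k=1}^pt^{k-1}\overline{c_k(\zeta)}
+\sum_{k=1}^qt^{k-1}d_k(\zeta):\ c_k,d_k\text{ holomorphic on }\Sigma\Bigr\}.
\]
These functions lie in the kernel by direct differentiation. Conversely, by
Weyl's lemma and induction on $q$, the solutions of
$\partial_{\bar\zeta}^qu=0$ are the sums $\sum_{0\leq k<q}\bar\zeta^kg_k$
with $g_k$ holomorphic. If $L_{p,q}b=0$, write $u=\partial_\zeta^pb$ in this
form. As $\Sigma$ is simply connected, there are holomorphic $G_k$ with
$G_k^{(p)}=g_k$. Then $b-\sum\bar\zeta^kG_k$ is annihilated by
$\partial_\zeta^p$, so it equals $\sum_{0\leq k<p}\zeta^k\overline{h_k}$
with $h_k$ holomorphic. Substituting $\bar\zeta^k=(2t-\zeta)^k$ in the first
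sum and $\zeta^k=(2t-\bar\zeta)^k$ in the second proves the claim.

Section 3 used only two properties of the kernels $E_{p,q}$: their elements
are real analytic, and they satisfy \eqref{shift}. Both hold for the present
spaces. The same proof, with $(t,\tau)$ in place of $t$, shows that $MF=0$
if and only if $t^{n+p+q-1}\tilde a_j^{p,q}(\sqrt t,\tau)\in E_{p,q}$ for
all $p,q,j$. This is the stated condition.
\end{proof}

\end{document}
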